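\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{Edge counts in bipartite graphs and a proof of the multiplication table conjecture for large $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{multiplication table} of a graph is the set of numbers of edges in its induced subgraphs. Narayanan, Sahasrabudhe and Tomon conjectured that, among bipartite graphs with $n^2$ edges, $K_{n,n}$ has the smallest table. We prove this for all sufficiently large $n$, and show that the minimizer is unique up to isolated vertices.

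The proof uses two ideas with parallels in the solution of the Erd\H os--McKay conjecture by Kwan, Sah, Sauermann and Sawhney: an arithmetic dichotomy for the degree sequence, and a passage from short intervals to single points by switchings and moments. The second idea shows that the density of the ordinary $n\times n$ multiplication table is asymptotically non-increasing in $n$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{multiplication table} of a graph $G$ is the set $\M(G)=\{e(G[U]):U\subseteq V(G)\}$. For $G=K_{n,n}$, it consists of $0$ and the products $xy$ with $1\le x,y\le n$. Let $M(n)$ be the number of such products. The problem of estimating $M(n)$ goes back to Erd\H os~\cite{Erd}, who proved that $M(n)=o(n^2)$. Its order of magnitude was found by Ford~\cite{For}:
\[
M(n)\asymp \frac{n^2}{(\log n)^{\delta}(\log\log n)^{3/2}},\qquad \delta=1-\frac{1+\log\log 2}{\log 2}=0.086\ldots.
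\]
Green and Sawhney~\cite{GS} recently obtained an asymptotic formula in the analogous problem for permutations, and announced one for $M(n)$.

In 2014, Narayanan, Sahasrabudhe and Tomon~\cite[Conjecture~1.1]{NST} conjectured that every bipartite graph $G$ with $n^2$ edges satisfies $|\M(G)|\ge|\M(K_{n,n})|$. They proved that a bipartite graph with $m$ edges has $|\M(G)|=\Omega(m/(\log m)^{12})$, which is the best general bound we know of in the literature. Much more is known for graphs without large homogeneous sets. Bipartite Ramsey graphs were studied by Baksys and Chen~\cite{BC} and by Long and Ploscaru~\cite{LP}. Kwan, Sah, Sauermann and Sawhney~\cite{KSSS} proved the Erd\H os--McKay conjecture, by which the table of a Ramsey graph contains every integer up to a constant fraction of its number of edges. These results do not apply to the highly structured graphs that compete with $K_{n,n}$.

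Our main result confirms the conjecture for large $n$.

\begin{theorem}\label{thm:main}
Let $n$ be a sufficiently large integer and let $G$ be a bipartite graph with $n^2$ edges. Then $|\M(G)|\ge|\M(K_{n,n})|$, with equality only if $G$ is $K_{n,n}$ together with isolated vertices.
\end{theorem}

\begin{remark}
We have not computed the threshold for $n$, and our proof says nothing about the finitely many values below it.
\end{remark}

Graphs that are not complete bipartite miss the minimum by a factor of two.

\begin{theorem}\label{thm:stab}
Let $G$ be a bipartite graph with $m$ edges and no isolated vertices. If $G$ is not complete bipartite, then $|\M(G)|\ge(2-o(1))M(\sqrt m)$.
\end{theorem}

Deleting one edge from $K_{n,n}$ shows that the constant $2$ is optimal.

\subsection{Square and rectangular tables}
For real $a,b>0$, let
\[
T(a,b)=\{xy:x,y\in\mathbb Z,\ 1\le x\le a,\ 1\le y\le b\},\qquad M(a,b)=|T(a,b)|,\qquad \rho(n)=M(n,n)/n^2.
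\]
For the graphs $K_{a,b}$, the conjecture is a statement in number theory. It does not follow from estimates up to constant factors, because $M(a,b)\asymp M(n)$ whenever $ab=n^2$ and $\log a\asymp\log b$.

\begin{theorem}\label{thm:rect}\leavevmode
\begin{enumerate}
\item As $n\to\infty$, we have $M(a,b)\ge(1-o(1))\,ab\,\rho(n)$ uniformly for $1\le a\le\min\{b,n\}$.
\item If $n$ is a sufficiently large integer and $a<b$ are positive integers with $ab=n^2$, then $M(a,b)>M(n)$.
\end{enumerate}
\end{theorem}

The hardest ingredient is a comparison between square tables of different sizes.

\begin{theorem}\label{thm:mono}
As $n\to\infty$, we have $\rho(n)\le(1+o(1))\rho(a)$ uniformly for $1\le a\le n$. If $n/e\le a\le n$, then $\rho(n)\le\rho(a)+O((\log n)^{-1/2})$.
\end{theorem}

\subsection{Proof ingredients and ideas}

\subsubsection{An arithmetic dichotomy}
The argument in~\cite{KSSS} splits according to whether the degree sequence has a common arithmetic structure. We make a loosely similar split after exposing a random subset of one side of $G$, which makes the edge count a linear function of the other side. Either many pairs of degrees are coprime, or most edges meet a single class of vertices with identical neighborhoods. The use of greatest common divisors of degrees, and of residues modulo a degree, is already present in~\cite{NST}.

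\subsubsection{From short intervals to points}
In~\cite{KSSS}, Fourier analysis controls the probability of landing in a short interval, and moments of counts of switchings then give the probability of landing at a point. Our argument for the logarithms of the divisors of a random integer has a similar structure. A Fourier estimate shows that their local density $\Lambda$ is almost constant on short intervals. Our switchings move a few prime factors of intermediate size. They show that the probability of a divisor at a given location is about $1-e^{-\Lambda}$.

A formula of this shape is due to Green and Sawhney~\cite{GS} in the permutation setting, and the change of measure behind it goes back to Erd\H os and Ford. Using further primes to translate a set of divisors is an idea of Maier and Tenenbaum~\cite{MT}. We use no result from~\cite{GS}, and we never evaluate $\E[1-e^{-\Lambda}]$. We only need that it is concave in $\Lambda$.

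\subsection{Notation}
We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ for $f\lesssim g\lesssim f$. Subscripts indicate dependence of the implied constant. For $A\subseteq\mathbb R$, the symbol $|A|$ denotes cardinality if $A$ is finite and Lebesgue measure otherwise. The number of divisors of $s$ is $\tau(s)$. Sums over $p$ run over primes. We put $\phi(x)=(\log x)^{-\delta}(\log\log x)^{-3/2}$ for $x\ge16$, and $\phi(x)=\phi(16)$ for $x<16$.

\section{Short deduction and outline}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorems~\ref{thm:stab} and~\ref{thm:rect}]
Delete the isolated vertices of $G$. If what remains is not complete bipartite, then $|\M(G)|\ge(2-o(1))M(n)>M(n)+1$. Otherwise it is $K_{a,b}$ with $ab=n^2$, and $|\M(G)|=M(a,b)+1$. This exceeds $M(n)+1$ unless $a=b=n$.
\end{proof}

Section~\ref{sec:prelim} collects estimates for multiplication tables. Section~\ref{sec:graph} deduces Theorem~\ref{thm:stab} from Theorem~\ref{thm:rect}(1). Sections~\ref{sec:translates} and~\ref{sec:rect} deduce Theorem~\ref{thm:rect} from Theorem~\ref{thm:mono}, by showing that an $a\times b$ table with $a<b$ is denser than the $a\times a$ table. Sections~\ref{sec:model} and~\ref{sec:switch} prove Theorem~\ref{thm:mono}.

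\section{Preliminaries}\label{sec:prelim}

We freely use Mertens' estimates and the prime number theorem with the classical error term. Let $H(x,y,z)$ be the number of positive integers up to $x$ with a divisor in $(y,z]$.

\begin{theorem}[Ford~\cite{For,For2}]\label{thm:ford}
For $3\le y\le\sqrt x$ we have $H(x,y,2y)\asymp x\phi(y)$. Moreover, $\rho(n)\asymp\phi(n)$.
\end{theorem}

Every integer counted by $H(ab/4,a/4,a/2)$ lies in $T(a,b)$, and also $M(a,b)\ge\lfloor b\rfloor$. Hence
\begin{equation}\label{eq:lower}
M(a,b)\gtrsim ab\,\phi(a)\qquad(1\le a\le b).
\end{equation}
For large $n$ we have $\phi(n^\eps)\ge\eps^{-\delta}\phi(n)$. So for each $K$ there is $\eps>0$ such that, for large $n$,
\begin{equation}\label{eq:thin}
M(a,b)\ge Kab\,\rho(n)\qquad(1\le a\le\min\{b,n^\eps\}).
\end{equation}

We also need that translates of a table are almost disjoint.

\begin{lemma}\label{lem:shift}
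Fix $\eps>0$ and a finite set $F\subseteq\mathbb Z$. If $X=ab\to\infty$ and $a,b\ge X^\eps$, then $|T(a,b)+F|\ge(|F|-o(1))M(a,b)$.
\end{lemma}

\begin{proof}
Fix $h\ne0$. By \eqref{eq:lower}, it suffices to show that there are $o(X\phi(X))$ integers $N$ with $N,N+h\in T(a,b)$. Let $\mathcal P$ be the set of primes in $(\log X,X^{1/\log\log X}]$, and put $\sigma=\sum_{p\in\mathcal P}1/p\sim\log\log X$. Let $\omega(N)$ count the primes in $\mathcal P$ that divide $N$. We may ignore the $O(X/\log X)$ integers divisible by $p^2$ for some $p\in\mathcal P$. For the others, $\omega(xy)=\omega(x)+\omega(y)$.

A multiplicative function $0\le f\le1$ satisfies $\sum_{x\le a}f(x)\lesssim a\exp\sum_{p\le a}(f(p)-1)/p$ (see~\cite[Theorem~01]{HT}). Taking $f=0.7^{\omega}$, the number of remaining $N\in T(a,b)$ with $\omega(N)<1.4\sigma$ is
\[
\lesssim 0.7^{-1.4\sigma}Xe^{-0.6\sigma}\le Xe^{-0.1\sigma}.
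\]

Now put $k=\lceil1.4\sigma\rceil$ and $j=\lfloor0.4\sigma\rfloor$. If $\omega(N),\omega(N+h)\ge k$, then there are at least $\binom kj^2$ pairs $d\mid N$, $d'\mid N+h$ in which each is a product of $j$ distinct primes from $\mathcal P$. Such $d,d'$ are coprime and $dd'\le X$, so each pair occurs for at most $2X/(dd')$ values of $N$. The number of these $N$ is therefore
\[
\lesssim X\Big(\frac{\sigma^j(k-j)!}{k!}\Big)^2=X\exp\big(2(0.4-1.4\log1.4+o(1))\sigma\big)\lesssim Xe^{-0.1\sigma}.
\]
Since $\delta<0.1$, both bounds are $o(X\phi(X))$.
\end{proof}

\section{An arithmetic dichotomy for the degree sequence}\label{sec:graph}

\begin{lemma}\label{lem:coprime}
There is an absolute constant $0<c_0<1$ with the following property. Let $N,N'$ be distinct nonempty subsets of a finite set, and let $W$ be a uniformly random subset of that set. Then $|W\cap N|$ and $|W\cap N'|$ are coprime with probability at least $c_0$.
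\end{lemma}

\begin{proof}
Assume $|N|\ge|N'|$. Put $k=|N\setminus N'|\ge1$, $l=|N'|$, $s=|W\cap N|$ and $s'=|W\cap N'|$. Let $K$ be a large constant. If $k\le K$, then $s=s'+1$ with probability at least $4^{-K}$. If $l\le K$, then $s'=1$ with probability at least $2^{-K}$. So assume $k,l>K$ and put $w=\min\{k,l\}^{1/4}$.

By unimodality, a $\mathrm{Bin}(j,1/2)$ variable lies in a given class modulo $p$ with probability at most $1/p+O(j^{-1/2})$. Exposing $W\cap N'$ first, we see that some prime $p\le w$ divides both $s$ and $s'$ with probability at most $\sum_{p\le w}(1/p+O(w^{-2}))^2\le0.46+O(1/w)$.

It remains to treat primes $p>w$. Suppose $l\le k^2$, and expose $W\cap N'$. Except with probability $2^{-l}$ we have $1\le s'\le w^8$, so at most eight such primes divide $s'$. Each divides $s$ with conditional probability $O(1/w)$.

Suppose instead $l>k^2$, and expose $W\cap(N\triangle N')$. Except with probability $O(k^{-1/2})$ we have $1\le|s-s'|\le w^4$, so at most four such primes divide $s-s'$. Each divides $s'$ with conditional probability $O(1/w)$, since $|N\cap N'|\ge l-k\ge k$.

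In both cases $s$ and $s'$ are coprime with probability at least $0.54-O(1/w)\ge1/2$.
\end{proof}

\begin{lemma}\label{lem:dich}
There is $c>0$ such that, for large $m$, every bipartite graph $G$ with $m$ edges either satisfies $|\M(G)|\ge cm$ or contains some $K_{a,b}$ with $ab\ge cm$.
\end{lemma}

\begin{proof}
Call the sides $A$ and $B$. The vertices of degree above $2\sqrt m$ span at most $m/4$ edges. So we may assume that the vertices of $A$ with degree at most $2\sqrt m$ meet $m'\ge3m/8$ edges. Delete the rest of $A$.

Keep each vertex of $B$ independently with probability $\eps=c_0/2000$. With probability at least $\eps/2$, at least $\eps m'/2$ edges survive. By a Chernoff bound, with probability $1-o(1)$ all degrees in $A$ become at most $\Delta=\lceil4\eps\sqrt m\rceil$. Fix an outcome with both properties and delete isolated vertices. The resulting graph has $e\ge\eps m/6$ edges, and $k=\lceil2\Delta/c_0\rceil$ satisfies $2k\Delta\le e/2$. We may assume that all degrees in $B$ are below $c_0e/64$, since a star is complete bipartite.

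Take a maximal family of disjoint pairs in $A$ such that the two vertices of each pair have different neighborhoods. If there are fewer than $k$ pairs, then the other vertices of $A$ all have the same neighborhood. They span a complete bipartite graph with at least $e/2$ edges, and we are done.

Otherwise, fix $k$ of the pairs, let $A'$ be the rest of $A$, and let $W\subseteq B$ be uniformly random. By Lemma~\ref{lem:coprime}, with probability at least $c_0/2$, at least $c_0k/2\ge\Delta$ pairs have coprime degrees into $W$. The variable $e(A',W)$ has mean at least $e/4$ and variance at most $c_0e^2/256$. So it is below $e/8$ with probability at most $c_0/4$. Fix $W$ with $\Delta$ coprime pairs and $e(A',W)\ge e/8$.

Let $S$ be the set of subset sums of the degrees into $W$ of the paired vertices. A nonempty proper subset of $\mathbb Z/q\mathbb Z$ cannot be invariant under two coprime shifts. Hence each coprime pair produces a new residue until all have appeared, and $S$ meets every class modulo every $q\le\Delta$. For any finite $S'\supseteq S$ and $1\le q\le\Delta$, considering the largest element of each class gives $|S'\cup(S'+q)|\ge|S'|+q$. Adding the vertices of $A'$ one at a time, we obtain $|\M(G)|\ge e(A',W)\ge e/8$.
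\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab} assuming Theorem~\ref{thm:rect}(1)]
Since $\rho(\sqrt m)=o(1)$, Lemma~\ref{lem:dich} lets us assume that $A_0\subseteq A$ and $B_0\subseteq B$ span a copy of $K_{a,b}$ with $ab\ge cm$. By \eqref{eq:thin}, we may also assume $a,b\ge m^\eps$ for a constant $\eps>0$.

Call a vertex of $A$ \emph{full} if it is adjacent to at least half of $B_0$, and define full vertices of $B$ symmetrically. A pair in $A\times B$ is a \emph{defect} of sign $-1$ if it is a non-edge between two full vertices. It is a defect of sign $+1$ if it is an edge whose ends are not both full. A set with $x$ full vertices in $A$ and $y$ full vertices in $B$ spans $xy+D$ edges, where $D$ is the sum of the signs of its defects. There are no defects in $A_0\times B_0$. There is at least one defect, since $G$ is not complete bipartite. Fix a constant $K$, large in terms of $c$, and a constant $K'$, large in terms of $K$.

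\step{Case 1: there are more than $K'$ defects.}
We claim that, for one choice of sign,
\begin{equation}\label{eq:shifts}
xy\pm j\in\M(G)\qquad\text{for all }2K\le x\le a/2,\quad 2K\le y\le b/2,\quad 0\le j\le K.
\end{equation}
Suppose some vertex $v$, say in $A$, forms at least $K$ defects with $B_0$. These have a common sign, and $v$ forms no defect with at least half of $B_0$. To obtain \eqref{eq:shifts}, take $v$, a suitable number of vertices of $A_0$, and $y$ vertices of $B_0$ of which exactly $j$ form a defect with $v$.

Otherwise, every vertex forms fewer than $K$ defects with $A_0\cup B_0$. The graph of defects contains a star or an induced matching with $2K$ edges, of which $K$ have the same sign. Take the vertices of $j$ of these edges, and add vertices of $A_0\cup B_0$ that form no defect with them. This again gives \eqref{eq:shifts}.

By \eqref{eq:shifts}, Lemma~\ref{lem:shift} and \eqref{eq:lower},
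\[
|\M(G)|\ge(K+1-o(1))M(a/2,b/2)-O_K(a+b)\ge2M(\sqrt m).
\]

\step{Case 2: there are at most $K'$ defects.}
Let $a_1\ge a$ and $b_1\ge b$ be the numbers of full vertices on the two sides, so $|a_1b_1-m|\le K'$. Start with either the empty set or a single defect, and add full vertices that lie in no defect. This shows that $\M(G)$ contains $T(a_1-K',b_1-K')+F$, where $F$ is $\{0,1\}$ or $\{0,-1\}$. Lemma~\ref{lem:shift} and Theorem~\ref{thm:rect}(1) give $|\M(G)|\ge(2-o(1))m\rho(\sqrt m)$.
\end{proof}

\section{Translates of divisor sets}\label{sec:translates}

For a positive integer $s$ and $u>0$, let $\cL_u(s)=\bigcup_{d\mid s}[\log d-u,\log d]$. We show that on average this set is far from invariant under any given translation. The proof reruns Ford's lower bound with a union of translates in place of a single interval.

\begin{lemma}\label{lem:trans}
For large $y$, uniformly in $1/2\le u\le1$ and $t>0$,
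\[
D(t):=\sum_{s\le y^{1/8}}\frac{|\cL_u(s)\setminus(\cL_u(s)-t)|}{s}\gtrsim\min\{t,1\}\,\phi(y)(\log y)^2.
\]
\end{lemma}

We quote the following facts from \cite[Section~2]{For2}. First, Lemma~2.1 there and Theorem~\ref{thm:ford} give
\begin{equation}\label{eq:Lupper}
\sum_{s\le y^{1/8}}|\cL_1(s)|/s\lesssim\phi(y)(\log y)^2.
\end{equation}
Second, the primes can be split into consecutive classes $D_1,D_2,\ldots$ such that $\sum_{p\in D_j}1/p\le\log2$ and $\log p\asymp2^j$ for $p\in D_j$. Let $h$ be large, let $k$ be large in terms of $h$, and put $J=h+k-1$. Let $\mathcal B$ be the set of nonnegative integer vectors $\vec b=(b_h,\ldots,b_J)$ with sum $k$ and $b_j\le h\min\{j,J-j+1\}$. Let $\mathcal A(\vec b)$ be the set of squarefree integers composed of exactly $b_j$ primes from each $D_j$, $h\le j\le J$. Put
\[
f(\vec b)=\sum_{j=h}^J2^{h-1-j+b_h+\cdots+b_j}\ge\frac12,\qquad w(\vec b)=\frac{(2\log2)^k}{b_h!\cdots b_J!}.
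\]
Then, with absolute implied constants, for $\vec b\in\mathcal B$ we have $\log s\lesssim h2^J$ on $\mathcal A(\vec b)$, and
\begin{equation}\label{eq:fordfacts}
\sum_{s\in\mathcal A(\vec b)}\frac{\tau(s)}s\asymp w(\vec b),\qquad\sum_{\vec b\in\mathcal B}\frac{w(\vec b)}{f(\vec b)}\ge(2\log2)^k\frac{k^{k-1}}{2\,k!}\gtrsim2^{(2-\delta)k}k^{-3/2}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:trans}]
The function $D$ is subadditive, so we may assume $t\ge2$. Put $K=2^h$ and $\cL^*(s)=\cL_u(s)+\{0,t,\ldots,(K-1)t\}$. Then
\[
|\cL^*(s)|\le|\cL_u(s)|+K|\cL_u(s)\setminus(\cL_u(s)-t)|.
\]
By \eqref{eq:Lupper}, it suffices to prove that for fixed large $h$ and $y\to\infty$,
\begin{equation}\label{eq:Lstar}
\sum_{s\le y^{1/8}}|\cL^*(s)|/s\gtrsim2^{\delta h}h^{-2}\phi(y)(\log y)^2
\end{equation}
with an absolute implied constant. We then take $h$ to be a large constant.

Let $W_v(s)$ count pairs of distinct divisors $d,d'$ of $s$ with $|\log(d/d')-v|\le1$. List the prime factors of $s\in\mathcal A(\vec b)$ class by class. There are $2^{k+i-1}$ pairs $d,d'$ whose last difference is at the $i$-th prime. If that prime is in $D_j$, then fixing the other primes confines it to an interval $[z,e^2z]$, on which the sum of $1/p$ over $D_j$ is $O(2^{-j})$. Summing over $i$ gives, uniformly in $v$,
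\[
\sum_{s\in\mathcal A(\vec b)}W_v(s)/s\lesssim2^{-h}f(\vec b)w(\vec b).
\]

Let $g_s$ be the sum of the indicators of the $K\tau(s)$ intervals that form $\cL^*(s)$. Then $\int g_s=uK\tau(s)$ and $\int g_s^2\le K\tau(s)+\sum_{0\le i,i'<K}W_{(i-i')t}(s)$. The Cauchy--Schwarz inequality gives
\[
\sum_{s\in\mathcal A(\vec b)}\frac{|\cL^*(s)|}s\gtrsim\frac{K^2w(\vec b)^2}{Kw(\vec b)+K^22^{-h}f(\vec b)w(\vec b)}\gtrsim\frac{Kw(\vec b)}{f(\vec b)}.
\]
Choose $k$ with $2^k\asymp(\log y)/(h2^h)$ so that all these $s$ are at most $y^{1/16}$. By \eqref{eq:fordfacts}, their total contribution is $\gtrsim2^{(\delta-1)h}h^{-2}\phi(y)(\log y)^2$.

Finally, multiply $s$ by any squarefree $s_0$ composed of primes from $D_1\cup\cdots\cup D_{h-1}$. This only enlarges $\cL^*(s)$, and $s_0\le y^{1/16}$. Since $\sum1/s_0\gtrsim2^h$, we obtain \eqref{eq:Lstar}.
\end{proof}

\section{Rectangular tables}\label{sec:rect}

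We count the elements of a table with the weight $\sum_{p\mid N}\log p$, a device of Chebyshev familiar from the study of smooth numbers~\cite{Hil}. Let $d_a(N)$ be the largest divisor of $N$ not exceeding $a$, and put
\[
U(a,b)=\sum_p|T(a/p,b)\setminus T(a,b/p)|\log p.
\]

\begin{lemma}\label{lem:identity}
For real $2\le a\le b$,
\begin{align}
\frac{M(a,b)}{ab}&\ge\rho(a)+\frac{U(a,b)}{ab\log(ab)}-O\Big(\frac1{\log a}\Big),\label{eq:rectineq}\\
\rho(a)&=\frac1{2\log a}\sum_{N\le a^2}\frac{d_a(N)}{aN}+O\Big(\frac1{\log a}\Big).\label{eq:rhoformula}
\end{align}
\end{lemma}

\begin{proof}
Let $g(y)\le a$ be the number of $N$ with $N/d_a(N)=y$, so that $M(a,b)=\sum_{y\le b}g(y)$. Put $r(y)=M(a,y)/(ay)\le1$ and $R(b)=\int_1^br(y)\,dy/y$. The prime number theorem and partial summation give
\[
\sum_pM(a,b/p)\log p=\sum_{y\le b}g(y)\sum_{p\le b/y}\log p=b\sum_{y\le b}\frac{g(y)}y+O(ab)=ab\,(R(b)+O(1)).
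\]
We have $pN\in T(a,b)$ if and only if $N\in T(a,b/p)\cup T(a/p,b)$. Also $\sum_{N\le ab}\big(\log(ab)-\sum_{p\mid N}\log p\big)=O(ab)$, and every summand is nonnegative. Summing $\sum_{p\mid N}\log p$ over $T(a,b)$ therefore yields
\begin{equation}\label{eq:ode}
r(b)\log(ab)=R(b)+\frac{U(a,b)}{ab}+O(1).
\end{equation}
In particular, $r(b)\log(ab)\ge R(b)-C$ for an absolute constant $C$. This says that $(R(b)-C)/\log(ab)$ is non-decreasing for $b\ge a$. Since $U(a,a)=0$, its value at $b=a$ is $\rho(a)+O(1/\log a)$. Substituting in \eqref{eq:ode} proves \eqref{eq:rectineq}.

Finally, $R(a)+O(1)=\sum_{y\le a}g(y)/(ay)$ is the sum of $d_a(N)/(aN)$ over $N\in T(a,a)$. Each other $N\le a^2$ has $d_a(N)/(aN)<a^{-2}$. This proves \eqref{eq:rhoformula}.
\end{proof}

\begin{lemma}\label{lem:gain}
Fix $C$. Let $a$ be large, let $b\le a^C$, and suppose $t=\log(b/a)\ge1/\log a$. Then $U(a,b)\gtrsim_C\min\{t,1\}\,ab\,\phi(a)\log a$.
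\end{lemma}

\begin{proof}
Put $L=\log a$. For $s\le a^{1/8}$, let $\mathcal G_s$ be the set of $(v,w)$ with $1/2\le w-v\le1$ such that $s$ has a divisor in $[e^v,e^w]$ and none in $[e^{v+t},e^{w+t}]$. Suppose that $(v,w)\in\mathcal G_s$ and that $p=ae^{-w}$ and $q=be^v/s$ are primes. Both are at least $a^{7/8}/e$.

We claim that $sq\in T(a/p,b)\setminus T(a,b/p)$. A divisor $d\in[e^v,e^w]$ of $s$ satisfies $d\le a/p$ and $sq/d\le b$. Now suppose $sq=xy$ with $x\le a$ and $y\le b/p$. Then $x\ge sqp/b\ge a/e>s$, so $q\mid x$ and $y\mid s$. But $e^{v+t}=sq/a\le y\le b/p=e^{w+t}$, a contradiction. This proves the claim. Note also that $sq$ determines $s$ and $q$.

The boundary of $\mathcal G_s$ lies in $O(\tau(s))$ segments of length $O(1)$. So the squares of side $L^{-10}$ in a fixed grid that lie inside $\mathcal G_s$ cover all but $O(\tau(s)L^{-10})$ of its area. By the prime number theorem, the pairs $(p,q)$ from one such square contribute $\gtrsim_CL^{-20}ab/(sL)$ to $U(a,b)$. Hence
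\[
U(a,b)\gtrsim_C\frac{ab}L\sum_{s\le a^{1/8}}\frac1s\Big(\int_{1/2}^1|\cL_u(s)\setminus(\cL_u(s)-t)|\,du-O(\tau(s)L^{-10})\Big).
\]
Now apply Lemma~\ref{lem:trans} and the bound $\sum_{s\le a}\tau(s)/s\lesssim L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect} assuming Theorem~\ref{thm:mono}]
By \eqref{eq:thin}, in both parts we may assume $a\ge n^\eps$ for a constant $\eps>0$. Part (1) then follows from \eqref{eq:rectineq} and Theorem~\ref{thm:mono}. For part (2), put $L=\log n$ and $\eta=\log(n/a)=\log(b/n)>0$.

\step{Case 1: $\eta\ge L^{-1/10}$.}
By Lemmas~\ref{lem:identity} and~\ref{lem:gain},
\[
M(a,b)/n^2\ge\rho(a)+c\min\{\eta,1\}\phi(n)-O(1/L)
\]
for a constant $c>0$. This exceeds $\rho(n)$, by the first part of Theorem~\ref{thm:mono} if $\eta\ge1$ and by the second part otherwise.

\medskip
In the remaining cases we compare the tables directly. Every element of $T(n,n)\setminus T(a,b)$ is a product of two integers in $(a,n]$, so there are at most $\eta^2n^2$ of them. We find more elements than this in $T(a,b)\setminus T(n,n)$.

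\step{Case 2: $\eta\le L^{-2}$.}
Take a prime $x\in(n/2,a]$ and an integer $y\in(n,b]$. In a factorization of $xy$ into two factors at most $n$, the factor divisible by $x$ would equal $x$, which is impossible as $y>n$. Each product arises at most twice, and $b-n\ge\eta n$. So we obtain $\gtrsim\eta n^2/L$ elements, which is enough.

\step{Case 3: $L^{-2}<\eta<L^{-1/10}$.}
Call $(s,d)$ \emph{terminal} if $s\le n^{1/8}$, $d\mid s$, and $s$ has no divisor in $(d,2d]$. Each component of $\cL_1(s)$ ends at $\log d$ for a terminal pair $(s,d)$, and contributes at most $1$ to $|\cL_1(s)\setminus(\cL_1(s)-1)|$. By Lemma~\ref{lem:trans}, the sum of $1/s$ over terminal pairs is $\gtrsim\phi(n)L^2$.

For each terminal pair, there are $\gtrsim\eta n^2/(sL^2)$ choices of primes $p,q$ with $dp\in(n/2,a]$ and $sq/d\in(n,b]$. Then $N=spq\in T(a,b)$. A factorization of $N$ into two factors at most $n$ must have the form $(d'p)(sq/d')$ with $d'\mid s$, because $pq>n$. This forces $d<d'<2d$, so $N\notin T(n,n)$. The integer $N$ determines $s$ and $\{p,q\}$, and $d=d_{n/p}(s)$. So we obtain $\gtrsim\eta\phi(n)n^2$ elements, which is enough as $\delta<1/10$.
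\end{proof}

\section{A Poisson model for the square table}\label{sec:model}

Fix $C\ge1$. From now on, implied constants may depend on $C$. Let $L$ be large, put $\ell=\log L$, and let $z_0=2^{j_0}$ be the power of two in $[\ell^3,2\ell^3)$. Consider three independent random objects:
\begin{itemize}
\item an integer $N_0=\prod_{p\le e^{z_0}}p^{\nu_p}$, where the $\nu_p$ are independent and $\Pr[\nu_p\ge j]=p^{-j}$;
\item an exponential random variable $u$ of mean $1$;
\item a Poisson process $\Pi$ on $(z_0,\infty)$ with intensity $dx/x$.
\end{itemize}Put $A_0=\{\log d:d\mid N_0\}+[0,u]$ and $\Pi_Y=\Pi\cap(z_0,Y]$. For a finite set $\Gamma\subseteq\mathbb R$, let $\sigma(\Gamma)$ be its sum and $S(\Gamma)$ its set of subset sums. For $X\ge L$ and $2X\le Y\le6CL$, define
\[
P(X,Y)=\Pr[X\in A_0+S(\Pi_Y)\text{ and }\sigma(\Pi_Y)\le2X].
\]
Since $\E N_0^{1/z_0}=O(1)$, the event $\mathcal S=\{A_0\subseteq[0,\ell^5]\}$ fails with probability $L^{-\omega(1)}$.

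We need two anticoncentration bounds. For an interval $I\subseteq[L/2,\infty)$,
\begin{equation}\label{eq:anti}
\Pr[\sigma(\Pi_Y)\in I]\lesssim|I|/L,\qquad\Pr[\mathcal S\text{ holds and }I\text{ meets }\{\log d:d\mid N_0\}+S(\Pi_Y)]\lesssim|I|.
\end{equation}
Both follow from the identity $\E\sum_{x\in\Pi}xF(x,\Pi\setminus\{x\})=\int_{z_0}^\infty\E F(x,\Pi)\,dx$. For the first, it gives $\E[\sigma(\Pi_Y)\one_{\sigma(\Pi_Y)\in I}]\le|I|$. For the second, weight each relevant subset of $\Pi_Y$ by its sum, which is at least $L/4$. The probability is then $\lesssim(|I|/L)\E[\tau(N_0)2^{|\Pi_Y|}]\lesssim(|I|/L)\,z_0\,(Y/z_0)$.

\begin{lemma}\label{lem:model}
We have $\rho(e^X)=e^\gamma\frac Y{2X}P(X,Y)+O(L^{-1/2})$, where $\gamma$ is Euler's constant.
\end{lemma}

\begin{proof}
Let $N=\prod_{p\le e^Y}p^{\nu_p}$, with all $\nu_p$ distributed as above, and put $a=e^X$. Given $N$, the probability that $X\in\{\log d:d\mid N\}+[0,u]$ is $d_a(N)/a$. So by \eqref{eq:rhoformula} and Mertens' theorem, $\rho(e^X)$ is $e^\gamma Y/(2X)$ times the probability that this event holds and $\log N\le2X$, up to an error $O(1/L)$.

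For $p>e^{z_0}$, replace $\nu_p$ by a Poisson variable of mean $1/p$. The cost in total variation is $L^{-\omega(1)}$. Assign to these primes consecutive intervals of $(z_0,\infty)$ with $dx/x$-measure $1/p$. By the prime number theorem, the interval of $p$ lies within $O(Le^{-c\sqrt{z_0}})=L^{-\omega(1)}$ of $\log p$. So, outside an event of probability $L^{-\omega(1)}$, we can match the logarithms of the prime factors of $N/N_0$ with the points of $\Pi_Y$, with total error $L^{-\omega(1)}$. By \eqref{eq:anti}, making this replacement and omitting $\log N_0$ from $\log N$ changes the probability by $O(\ell^5/L)$.
\end{proof}

\begin{lemma}\label{lem:slow}
If $L\le X\le X'=(1+\eps)X\le3CL$ and $\eps\le\ell^{-20}$, then
\[
(1-O(\eps\ell^5))\rho(e^X)-O(L^{-1/2})\le\rho(e^{X'})\le\rho(e^X)+O(\eps\ell^5+L^{-1/2}).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:model}, it suffices to compare $P(X,2X)$ and $P(X',2X')$. Put $\lambda=1+\eps$. For the latter probability, use the process $\lambda\Pi$ together with an independent process on $(z_0,\lambda z_0]$. The extra process is empty with probability $1/\lambda$. In that case the event defining $P(X',2X')$ is the event defining $P(X,2X)$, with $A_0$ replaced by $\lambda^{-1}A_0$.

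On $\mathcal S$, this replacement moves the endpoints of the intervals by at most $\eps\ell^5$. So \eqref{eq:anti} gives the upper bound. On $\mathcal S$ we also have $A_0\subseteq\lambda^{-1}A_0^+$, where $A_0^+$ is defined using $u+\eps\ell^5$ in place of $u$. The density of $u+\eps\ell^5$ is at most $e^{\eps\ell^5}$ times that of $u$, which gives the lower bound.
\end{proof}

Let $Y=2^J$ be the power of two in $[3L,6L)$. Let $\mathcal X=[L,(1+\ell^{-20})L]$, and write $\operatorname{avg}$ for the average over $x\in\mathcal X$. The next section proves the following.

\begin{proposition}\label{prop:compare}
Uniformly for $1\le t\le C$,
\[
\operatorname{avg}P(tx,tY)\le(1+o(1))\operatorname{avg}P(x,Y)+o(\phi(e^L)).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:mono} assuming Proposition~\ref{prop:compare}]
The second assertion is the upper bound in Lemma~\ref{lem:slow}, with $X=L=\log a$. For the first, \eqref{eq:thin} lets us assume $n\le a^{C/2}$ for a constant $C$. Choose $L$ with $(1+\ell^{-20})L=\log a$, and put $t=(\log n)/L$. Applying the lower bound in Lemma~\ref{lem:slow}, then Proposition~\ref{prop:compare} with Lemma~\ref{lem:model}, and then Lemma~\ref{lem:slow} again, we get
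\[
\rho(n)\le(1+o(1))\operatorname{avg}\rho(e^{tx})\le(1+o(1))\operatorname{avg}\rho(e^x)\le(1+o(1))\rho(a).
\]
The additive errors were absorbed using Theorem~\ref{thm:ford}.
\end{proof}

\section{Switchings and pointwise probabilities}\label{sec:switch}

The next lemma converts control of a set $E$ on intervals of length $Z$ into an estimate at single points. It requires no arithmetic information about $E$. Put $K_Z=Z^{-1}\one_{[0,Z]}$, and write $\xi_I=\sum_{i\in I}\xi_i$ for $I\subseteq[r]=\{1,\ldots,r\}$.

\begin{lemma}\label{lem:switch}
For each $\eps>0$ there is $m$ such that the following holds for all sufficiently large $r$. Let $Z,\beta>0$, and let $\xi_1,\ldots,\xi_r$ be independent random variables whose densities $\pi_i$ satisfy $\|\pi_i(\cdot-v)-\pi_i\|_1\le\beta|v|/Z$ for all $v$. Let $E\subseteq\mathbb R$ have finite measure, and let $p\ge0$ be an integrable function. Put $q=K_Z*\one_E$, $\Lambda=2^rp$, and
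\[
\Delta_\pm=2^{-r}\sum_{I\subseteq[r]}\E\int\big(q(x-\xi_I)-p(x)\big)_\pm\,dx,
\]
where the subscripts denote positive and negative parts. Then
\[
\Big|\Pr[x-\xi_I\in E\text{ for some }I\subseteq[r]]-(1-e^{-\Lambda(x)})\Big|\le\eps(1-e^{-\Lambda(x)})+\mathrm{err}(x),
\]
where $\int\mathrm{err}\lesssim_\eps|E|+2^r\Delta_-+2^{rm}(\Delta_++\beta|E|)$.
\end{lemma}

\begin{proof}
The set $I=\emptyset$ contributes at most $\one_E(x)$. Let $V$ count the nonempty $I$ with $x-\xi_I\in E$. We estimate the factorial moments $\E(V)_j$ for $j\le m$, where $m$ is fixed.

Let $I_1,\ldots,I_j$ have linearly independent indicator vectors. For any $y_1,\ldots,y_j\in[0,Z]$, we can add $y_i$ to $\xi_{I_i}$ for every $i$ by moving $j$ of the variables, each by $O_m(Z)$. This switching changes the joint density by $O_m(\beta)$ in $L^1$. Since $\int\one_E(x-\xi_{I_1})\,dx=|E|$ for every outcome, averaging over the $y_i$ gives
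\[
\int\Big|\E\prod_{i\le j}\one_E(x-\xi_{I_i})-\E\prod_{i\le j}q(x-\xi_{I_i})\Big|\,dx\lesssim_m\beta|E|.
\]
For any $q_1,\ldots,q_j\in[0,1]$, comparison with $\prod_i\min\{q_i,p\}$ shows that
\[
-p^{j-1}\sum_i(q_i-p)_-\le\prod_iq_i-p^j\le\sum_i(q_i-p)_+.
\]
There are $(1-O_m(2^{-r}))2^{rj}$ independent $j$-tuples.

Now consider $j$-tuples of distinct nonempty sets of rank $i<j$. There are $O_m(1)$ ways to choose which $i$ sets form a basis, and which linear forms express the others in this basis. At least one of these forms is neither zero nor a coordinate, so it is not $\{0,1\}$-valued on all of $\{0,1\}^i$. Hence there are $O_m((2^i-1)^r)=o(2^{ri})$ such tuples. We bound the contribution of each by that of its basis. Altogether, as $r\to\infty$,
\begin{equation}\label{eq:moments}
|\E(V)_j-\Lambda^j|\le o(1)(\Lambda+\Lambda^j)+(1+\Lambda^{j-1})e_0(x),\qquad\int e_0\lesssim_m2^r\Delta_-+2^{rm}(\Delta_++\beta|E|).
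\end{equation}

Choose $\Lambda_0$ large in terms of $\eps$. Where $\Lambda>\Lambda_0$, the cases $j=1,2$ of \eqref{eq:moments} give
\[
\Pr[V=0]\le\E(V-\Lambda)^2/\Lambda^2\le1/\Lambda_0+o(1)+O(e_0),
\]
which suffices. Next choose $m\ge2$ such that $\Lambda^m/m!\le(\eps/4)(1-e^{-\Lambda})$ for all $\Lambda\le\Lambda_0$. In that range, the Bonferroni inequalities and \eqref{eq:moments} give
\[
|\Pr[V\ge1]-(1-e^{-\Lambda})|\le2\Lambda^m/m!+o(\Lambda)+O_\eps(e_0),
\]
which also suffices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Call a quantity \emph{negligible} if it is $L^{-\delta}\ell^{-\omega(1)}$. Such quantities are $o(\phi(e^L))$. Put $B=\lceil\ell^{1/20}\rceil$, so that $2^{-cB}=\ell^{-\omega(1)}$ for each fixed $c>0$. \emph{Scale} $j$ is the interval $(2^{j-1},2^j]$. Let $k(i,j]$ be the number of points of $\Pi$ in scales $i+1,\ldots,j$.

\step{Step 1: Coupling the two problems.}
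Place consecutive blocks of $B^6$ scales in the range $(J/10,J/5]$. There are $\gtrsim\ell^{0.7}$ of them. Call a block \emph{sparse} if it contains at most $B^6-B^3$ points. Let $j_*$ be the last scale of the first sparse block, or $\lfloor J/5\rfloor$ if there is none. Put $Z=2^{j_*}$ and $\Gamma=\Pi\cap(Z,Y]$.

Given $\Pi$, let $\Pi^*$ be a fresh Poisson process on $(Z,tZ]$ with intensity $dx/x$. Since $j_*$ is a stopping time, $\Pi_Z\cup\Pi^*\cup t\Gamma$ has the law of $\Pi_{tY}$. Define
\[
A_1=A_0+S(\Pi_Z),\qquad A_2=t^{-1}(A_1+S(\Pi^*)).
\]
Let $\chi(x)$ be the indicator that $\sigma(\Pi\cap(\sqrt Y,Y])\le2x$, and put $\Phi(A)=\operatorname{avg}\chi(x)\one_{A+S(\Gamma)}(x)$. The points omitted from the sum in $\chi$ have expected total $O(\sqrt L)$. By Markov's inequality and \eqref{eq:anti},
\begin{equation}\label{eq:Phi}
\operatorname{avg}P(x,Y)=\E\Phi(A_1)+O(L^{-1/4}),\qquad\operatorname{avg}P(tx,tY)=\E\Phi(A_2)+O(L^{-1/4}).
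\end{equation}

Let $\xi_1,\ldots,\xi_r$ be the points of $\Gamma$ in scales $(j_*+B^2,j_*+B^2+B]$. These are the points we will switch. Let $\Gamma'$ consist of the other $k$ points of $\Gamma$, and let $\nu$ be the counting measure of its $2^k$ subset sums. Put $g=K_Z*\nu$ and
\[
\Psi(A)=\operatorname{avg}\chi(x)\big(1-\exp(-2^r|A|g(x))\big).
\]
In Steps 2--4 we show that for $A\in\{A_1,A_2\}$,
\begin{equation}\label{eq:poisson}
\E\Phi(A)=(1+o(1))\E\Psi(A)+\text{negligible}.
\end{equation}

\step{Step 2: Discarding atypical outcomes.}
Put $w=|A|2^{k+r}/Y$. Integrating over all of $\mathbb R$ shows that $\Phi(A),\Psi(A)\lesssim\ell^{20}\min\{1,w\}$. Define $\alpha=0.528\ldots$ by $2^\alpha=1/\log2$, and put $\mu=2^{k(j_0,J]-J}$. On $\mathcal S$ we have $w\le\ell^52^{|\Pi^*|}\mu$.

The counts in the individual scales are independent Poisson variables of mean $\log2$. Weighting by $\mu^\alpha$ turns them into independent Poisson variables of mean $1$. Explicitly, for an event $\mathcal E$ determined by these counts,
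\[
\E[\mu^\alpha\one_{\mathcal E}]=2^{-\alpha j_0-\delta(J-j_0)}\widetilde\Pr[\mathcal E]\lesssim L^{-\delta}\,\widetilde\Pr[\mathcal E],
\]
where $\widetilde\Pr$ is the new law. Also $|\Pi^*|$ is Poisson of mean $\log t$, independently of $(A_0,\Pi)$. In particular,
\begin{equation}\label{eq:tilt}
\E[w^\alpha\one_{\mathcal S}]\lesssim\ell^5L^{-\delta}.
\end{equation}
As $\min\{1,w\}\le w^\alpha$, the outcomes that violate either of the following conditions contribute negligibly to $\E\Phi(A)$ and $\E\Psi(A)$.
\begin{enumerate}
\item[(a)] The event $\mathcal S$ holds, and $|\Pi^*|\le B$.
\item[(b)] Some block is sparse, and every run of $s\ge B$ scales in $(j_0,J]$ contains between $s/2$ and $2s$ points.
\end{enumerate}
For (b), note that under $\widetilde\Pr$ the blocks are sparse independently with probability $\Omega(1)$, and use a Chernoff bound for the runs.

Assume (a) and (b). Then $B/2\le r\le2B$, and the points up to any scale $j$ have sum $O(B2^j)$. Applying this at the start of the sparse block gives $|A_1|\lesssim2^{B^6-B^3}B2^{j_*-B^6}$. So for both choices of $A$,
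\begin{equation}\label{eq:margin}
A\subseteq[0,O(BZ)],\qquad|A|\le2^{-B^3/2}Z.
\end{equation}
We may further assume the following.
\begin{enumerate}
\item[(c)] We have $|A|2^{k(j_*,j]-j}\le2^{B/4}$ for all $j_*<j\le J$, and $w\ge2^{-B/4}$.
\end{enumerate}
Indeed, suppose the first inequality fails at $j$. Both $A+S(\Gamma)$ and the support of $g$ are covered by $2^{k(j,J]}$ intervals of length $O(B2^j)$, so $\Phi(A),\Psi(A)\lesssim\ell^{20}\min\{1,B2^{-B/4}w\}$. In this case, and also when $w<2^{-B/4}$, we get $\Phi(A),\Psi(A)\le\ell^{-\omega(1)}w^\alpha$. This is negligible on average, by \eqref{eq:tilt}. Taking $j=J$ in (c) gives $w\le2^{B/4}$.

In Steps 3 and 4, we condition on $A$, $j_*$ and the counts in all scales, subject to (a)--(c). The points of $\Gamma$ are then independent, each with density $1/(x\log2)$ on its scale.

\step{Step 3: Short interval control.}
Put $f=\one_A*\nu$ and $E=A+S(\Gamma')$, so that $\int f=|A|2^k=2^{-r}wY$. We first show that the translates of $A$ hardly overlap. We have
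\[
\int f(f-1)=\sum_{I\ne I'}|(A+\sigma(I))\cap(A+\sigma(I'))|,
\]
summed over subsets of $\Gamma'$. If the highest scale on which $I,I'$ differ is $j$, then the summand has expectation $O(|A|^22^{-j})$. There are at most $2^{k+k'_j}$ such pairs, where $k'_j$ counts the points of $\Gamma'$ up to scale $j$. For $j\le j_*+4B^2$, we have $|A|2^{k_j'-j}\le2^{8B^2-B^3/2}$ by \eqref{eq:margin}. For larger $j$, we have $|A|2^{k_j'-j}\le2^{B/4-r}\le2^{-B/4}$ by (c). Therefore
\begin{equation}\label{eq:overlap}
\E\int(f-\one_E)\le\E\int f(f-1)\lesssim\ell\,2^{-B/4}|A|2^k.
\end{equation}

Next we show that $g$ is almost constant on short intervals:
\begin{equation}\label{eq:flat}
|A|\,\E\|g(\cdot-y)-g\|_1\lesssim2^{-B^2/2}L\qquad(0\le y\le2^{2B^2}Z).
\end{equation}
By Plancherel's theorem,
\[
|A|^2\,\E\|g(\cdot-y)-g\|_2^2\asymp\int|A|^2|e^{iy\theta}-1|^2|\widehat{K_Z}(\theta)|^2\,\E|\widehat\nu(\theta)|^2\,d\theta.
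\]
For $|\theta|\le2^{-3B^2}/Z$, we have $|e^{iy\theta}-1|\le2^{-B^2}$, and $|\widehat{\one_A}(\theta)|\ge|A|/2$ by \eqref{eq:margin}. So this range contributes $\lesssim2^{-2B^2}\E\|f\|_2^2\lesssim2^{-2B^2}|A|2^k$, by \eqref{eq:overlap}.

For larger $|\theta|$, use $\E|\widehat\nu(\theta)|^2=\prod_{x\in\Gamma'}(2+2\E\cos\theta x)$. A point in scale $j$ has $|\E\cos\theta x|\lesssim2^{-j}/|\theta|$, and these bounds sum to $O(1)$ over all points above scale $j_*+4B^2$. At most $8B^2$ points remain, so $\E|\widehat\nu(\theta)|^2\lesssim2^{k+8B^2}$. Since $\|K_Z\|_2^2=1/Z$, this range contributes $\lesssim|A|^22^{k+8B^2}/Z\le2^{-2B^2}|A|2^k$.

Finally, $|A|2^k\lesssim2^{B/4}L$, and $g(\cdot-y)-g$ is supported on an interval of length $O(BL)$. So \eqref{eq:flat} follows from the Cauchy--Schwarz inequality.

\step{Step 4: Switching.}
Fix $\eps>0$. Given $\Gamma'$, apply Lemma~\ref{lem:switch} to $E$ and $\xi_1,\ldots,\xi_r$, with $p=|A|g$ and $\beta=O(2^{-B^2})$. The weight $\chi$ is determined by $\Gamma'$.

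We have $q=K_Z*f-K_Z*(f-\one_E)$ and $K_Z*f=\one_A*g$. Every number in $A+\xi_I$ lies in $[0,2^{2B^2}Z]$. So, averaging over $\Gamma'$, \eqref{eq:flat} and \eqref{eq:overlap} give
\[
\E\Delta_+\lesssim2^{-B^2/2}L,\qquad\E\Delta_-\lesssim2^{-B^2/2}L+\ell\,2^{-B/4}2^{-r}wL.
\]
Also $|E|\lesssim2^{-r}wL$. Since $B/2\le r\le2B$ and $2^{-B/4}\le w\le2^{B/4}$, it follows that
\[
\E\int\mathrm{err}\lesssim_\eps\big(\ell\,2^{-B/4}w+2^{-B^2/4}\big)L\lesssim2^{-B/10}w^\alpha L.
\]
Divide by $|\mathcal X|=\ell^{-20}L$ and remove the conditioning. By \eqref{eq:tilt} and Step 2,
\[
|\E\Phi(A)-\E\Psi(A)|\le\eps\,\E\Psi(A)+\text{negligible}.
\]
As $\eps$ is arbitrary, this proves \eqref{eq:poisson}.

\step{Step 5: Concavity.}
Condition on $A_0$ and $\Pi$, but not on $\Pi^*$. Then $\Psi(A)$ is a non-decreasing concave function of $|A|$. We have $|A_2|\le2^{|\Pi^*|}|A_1|/t$ and $\E2^{|\Pi^*|}=t$, so the conditional mean of $|A_2|$ is at most $|A_1|$. Jensen's inequality gives $\E\Psi(A_2)\le\E\Psi(A_1)$. Together with \eqref{eq:Phi} and \eqref{eq:poisson}, this proves the proposition.
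\end{proof}

\end{document}
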